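# The degree of finite convergence of the moment–SOS hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** By theorems of Marshall and Nie, Lasserre's hierarchy is exact at a finite order when the minimizers are nondegenerate. No general estimate of that order was known. We determine its worst-case dependence on the nondegeneracy margin $\beta$. It is $\Theta(\beta^{-7/2}\log^2(1/\beta))$ for arbitrary Archimedean constraints, and $\Theta(\beta^{-3/4})$ under LICQ and strict complementarity. We prove two conjectures of Baldi and Kočvara and decide the general assertion of a third. Under LICQ, a randomly perturbed problem has bounded expected order of exactness. The main tool adapts a Chebyshev correction that Bondarenko, Prymak and Shevchuk used in convex approximation.

## 1. Introduction

Fix $g=(g_1,\dots,g_\nu)$ in $\mathbb R[x_1,\dots,x_n]$ and put $g_0=1$. Let $S=\{x:g_i(x)\ge0\text{ for all }i\}$ and
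$$Q_k=\Big\{\sum_{i=0}^\nu\sigma_ig_i:\ \sigma_i\text{ is a sum of squares (SOS)},\ \deg(\sigma_ig_i)\le k\Big\}.$$
We always assume that $S\neq\emptyset$ and that $Q=\bigcup_k Q_k$ is *Archimedean*: every polynomial lies in $Q$ after adding a large constant.

Put $\operatorname{sosdeg}f=\min\{k:f\in Q_k\}$. Lasserre's hierarchy [La] certifies the exact minimum $f_{\min}$ of $f$ on $S$ at order $\lceil\frac12\operatorname{sosdeg}(f-f_{\min})\rceil$. We write $\|f\|$ for the $\ell^1$ norm of the coefficients.

**Definition.** Let $\|f\|\le1$ and $0<\beta\le\frac12$. We call $f$ *$\beta$-regular* if its zero set $Z$ in $S$ is finite,
$$f\ge\beta u_Z\ \text{ on }S,\qquad u_Z=\prod_{z\in Z}|x-z|^2,$$
and each $z\in Z$ has a set $J$ of active constraints with $\nabla f(z)=\sum_{j\in J}\lambda_j\nabla g_j(z)$ such that:

- **(R1)** the matrix $A$ with columns $\nabla g_j(z)$, $j\in J$, satisfies $|Ay|\ge\beta|y|$ for all $y$;
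- **(R2)** $\lambda_j\ge\beta$ for $j\in J$;
- **(R3)** $\nabla^2(f-\sum_J\lambda_jg_j)(z)\ge\beta I$ on $\ker A^\top$;
- **(R4)** $g_i(z)\ge\beta$ whenever $g_i(z)\ne0$.

A nonzero $f\ge0$ on $S$ satisfies Marshall's *boundary Hessian conditions* (BHC) exactly when $f/\|f\|$ is $\beta$-regular for some $\beta$. The margins (R1)–(R4) are those defining the condition number $\kappa$ of Baldi and Kočvara [BK]. If $f\ge\gamma u_Z$ on $S$, one may take $\beta=\min\{\frac12,1/\kappa,\gamma/\|f\|\}$.

### Previous results

Marshall [Ma], building on Scheiderer's local–global principle [Sc], proved that the BHC imply $f\in Q$. Nie [Ni] deduced that the hierarchy generically converges finitely. Neither result bounds the degree. Kriel and Schweighofer [KS] proved that a uniform bound exists when all zeros are interior, without a rate. Henrion, Le Franc and Magron [HLM] analysed one univariate family.

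For *strictly positive* polynomials, polynomial degree bounds are due to Baldi and Mourrain [BM]. The optimal ones were found recently [B+, ZG]. These bounds become infinite when $f$ has a zero.

Baldi and Kočvara [BK] record that no general estimate of the order of finite convergence is known. They make three conjectures.

1. $\operatorname{sosdeg}f$ is bounded in terms of $g$, $\deg f$, $\|f\|$, $|Z|$, the separation of $Z$, $\gamma$ and $\kappa$.
2. If $g_1,g_2$ vanish with independent gradients at a point where the other constraints are positive, then $\operatorname{sosdeg}(g_1g_2+\varepsilon)=\Theta(\varepsilon^{-1/4})$. The upper bound, and the case of the square, follow from [B+].
3. Along a one-parameter family satisfying the BHC with $\kappa\to\infty$, one has $\operatorname{sosdeg}f=O(\kappa^a)$ for some $a$.

### New results

In the next two theorems $\deg f\le d$, $|Z|\le N$, and distinct zeros are at distance at least $\rho\in(0,\frac12]$. The constants depend only on $g,d,N$.

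**Theorem 1.** Every $\beta$-regular $f$ satisfies
$$\operatorname{sosdeg}f\le C\rho^{-C}\beta^{-7/2}\log^2(1/\beta).$$
Conversely, for a fixed $g$ in six variables and every small $\beta$, some $\beta$-regular quadratic with one zero has $\operatorname{sosdeg}f\ge c\beta^{-7/2}\log^2(1/\beta)$.

A pair $\pm g_i$ occurring in $g$ counts as one *equality*. The other constraints are *inequalities*. The tuple $g$ satisfies *LICQ* if the active gradients are independent at every point of $S$. This holds for the standard ball, sphere, cube and simplex. *Strict complementarity* means that $J$ contains all active inequalities, at every zero.

**Theorem 2.** If $g$ satisfies LICQ, then every $\beta$-regular $f$ with strict complementarity satisfies
$$\operatorname{sosdeg}f\le C\rho^{-C}\beta^{-3/4}.$$
The order $\beta^{-3/4}$ is attained on the square by quadratics with one zero.

**Corollary 3.** Conjectures 1 and 2 are true. The assertion of Conjecture 3 is true for semialgebraic families of bounded degree and false for arbitrary families.

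**Corollary 4.** Let $g$ satisfy LICQ, $\deg f_0\le d$ and $\|f_0\|\le1$. Choose $a$ uniformly in the unit ball and put $f_a=f_0-a\cdot x-\min_S(f_0-a\cdot x)$. Then
$$\Pr(\operatorname{sosdeg}f_a>k)\le Ck^{-4/3}.$$
In particular, $\mathbb E\operatorname{sosdeg}f_a\le C(g,d)$.

We do not optimize the dependence on $g,d,N,\rho$. We also do not treat the exponents that [BK] proposes for its individual numerical examples.

### Method

Bondarenko, Prymak and Shevchuk [BPS, §3] turn a polynomial that is convex on the ball into one that is convex everywhere. They bound its defect outside the ball by Chebyshev's exterior estimate. They then cancel the defect with a polynomial of comparable degree that is small on the ball and has Chebyshev growth outside.

We apply this idea to positivity. Multipliers in $Q$ must be SOS, and there is no nonconstant SOS partition of unity. The correction makes cut-off polynomials globally nonnegative, hence SOS, with a small error that vanishes to second order at the minimizer. This lets us glue an exact local certificate to an approximate global one (Proposition 9).

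## 2. Preliminaries

Assume without loss of generality that $d\ge2N\ge2$. The constants $C,c>0$ and the word "bounded" refer only to $g,d,N$. We write $\psi\succeq\psi'$ if $\psi-\psi'\in Q_C$. A polynomial *vanishes to order $j$* at a point if its derivatives of order less than $j$ vanish there.

Let $\mathcal D(\varepsilon)$ be the least $k$ such that $h+\varepsilon\in Q_k$ for every $h$ in
$$\mathcal P=\{h:\deg h\le d,\ \|h\|\le1,\ h\ge0\text{ on }S\}.$$
We use three results on strictly positive polynomials.

- **(F1)** [ZG, Theorem 1.1] For $0<\varepsilon\le1$, $\mathcal D(\varepsilon)\le C\varepsilon^{-1/2}\log^2(2/\varepsilon)$.
- **(F2)** [B+, Theorem 2.19] If $g$ satisfies LICQ and $h\ge0$ on $S$, then $\operatorname{sosdeg}(h+\varepsilon)\le C(g,h)\varepsilon^{-1/4}$ for small $\varepsilon$.
- **(F3)** [B+, Theorems 2.2 and 2.4] For $g^0=(y_1,\,y_2,\,y_1y_2y_3+y_3^5,\,1-|y|^2)$, the number $k_0(\varepsilon)=\operatorname{sosdeg}_{g^0}(y_3+\varepsilon)$ is $\Theta(\varepsilon^{-1/2}\log^2(1/\varepsilon))$.

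The preprint [B+] supplies its proofs as Lean certificates. Conjecture 1 does not depend on (F1)–(F3): our proof gives a polynomial bound from the estimate $\mathcal D(\varepsilon)\le C\varepsilon^{-C}$ of [BM] alone.

**Lemma 5.** Under LICQ, $\mathcal D(\varepsilon)\le C\varepsilon^{-1/4}$ for $0<\varepsilon\le1$.

*Proof.* We must make (F2) uniform in $h$. We use standard facts from [BCR, §§2.7, 3.3, 3.4].

The set $\mathcal P$ is compact and semialgebraic, so it is a finite union of compact sets $\{p_1\ge0,\dots,p_r\ge0\}$. Each is the projection of a compact algebraic set $\{p_i=y_i^2\}$. By resolution of singularities [Hi] and induction on dimension, $\mathcal P$ is a finite union of projections $\omega\mapsto h_\omega$ of compact nonsingular real algebraic sets.

Near a point $\omega_0$, such a set is cut out by polynomials $e_i(\omega)$ with independent gradients. It is transversal to every small sphere about $\omega_0$. So for small $r$ the tuple
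$$\big(g(x),\ \pm e_i(\omega),\ r^2-|\omega-\omega_0|^2\big)$$
is Archimedean and satisfies LICQ. Apply (F2) to the single polynomial $(x,\omega)\mapsto h_\omega(x)$, and specialize $\omega$. This gives a uniform bound near $\omega_0$. Compactness finishes the proof. ∎

Call a polynomial $w$ a *unit variable* if $w\succeq0$, $1-w\succeq0$ and $\|w\|\le C$.

**Lemma 6.** Let $\psi$ have bounded degree.

(a) If $j\in\{0,1,2\}$ and $\psi$ vanishes to order $2j$ at $z\in S$, then $C\|\psi\|\,|x-z|^{2j}\succeq\pm\psi$.

(b) Let $w_1,\dots,w_p$ be boundedly many unit variables, and let $l\ge1$. Let $P_i$ be univariate polynomials of degree at most $l$ with $|P_i|\le B_i$ on $[0,1]$. Then
$$C\|\psi\|\prod_i B_i\pm\psi\prod_i P_i(w_i)\in Q_{Cl}.$$

*Proof.* (a) For $j=0$, apply the Archimedean property to each monomial. For $j\ge1$, write $\psi$ as a sum of terms $\psi'\cdot(x-z)^\alpha(x-z)^{\alpha'}$ with $|\alpha|=|\alpha'|=j$ and $\|\psi'\|\le C\|\psi\|$. Then use the case $j=0$ and the identity
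$$B(a^2+b^2)+2ab\psi'=\tfrac12(B+\psi')(a+b)^2+\tfrac12(B-\psi')(a-b)^2.\tag{1}$$

(b) Normalize $B_i=1$. For a unit variable,
$$w(1-w)=(1-w)^2w+w^2(1-w)\succeq0.$$
The Markov–Lukács theorem therefore gives $1-P_i(w_i)^2\in Q_{Cl}$. By telescoping, $1-a^2\in Q_{Cl}$ for $a=\prod P_i(w_i)$. Apply (1) with $b=1$ and $\psi'=\pm\psi$. ∎

By (a), for a small constant $c_0$ the following are unit variables, where $z\in S$ and $|o|=1$:
$$c_0g_i,\qquad c_0|x-z|^2,\qquad \tfrac12+c_0\,o\cdot(x-z).\tag{2}$$

## 3. The correction and the gluing principle

In Lemmas 7 and 8, $a\in[0,1]$ and $s,\eta\in(0,1]$. We write $T_L$ for the Chebyshev polynomial of degree $L$.

**Lemma 7 (Chebyshev correction).** Suppose that $|P|\le2$ on $[0,1]$ and $P(t)\ge-\eta(t-a)^2$ on $[-s,1+s]$. Let $L\ge\deg P$ and $L\ge s^{-1/2}\log(4/(\eta s^2))$. Put
$$E(t)=\eta\big(1+T_L(2t-1)^2\big).$$
Then $\widetilde P=P+(t-a)^2E$ is SOS, and $0\le E\le2\eta$ on $[0,1]$.

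*Proof.* The bound on $E$ is clear, and $\widetilde P\ge0$ on $[-s,1+s]$. Outside this interval put $\tau=|T_L(2t-1)|$. Since $\operatorname{arcosh}(1+2s)\ge\sqrt s$,
$$\tau\ge\tfrac12e^{L\sqrt s}\ge2/(\eta s^2).$$
Chebyshev's exterior estimate gives $|P(t)|\le2\tau\le\eta s^2\tau^2\le(t-a)^2E(t)$. So $\widetilde P\ge0$ on $\mathbb R$, and a nonnegative univariate polynomial is SOS. ∎

**Lemma 8.** There is a polynomial $\phi$ of degree at most $C\frac{\sqrt{a+s}}s\log(2/\eta)$ such that, on $[-s,1+s]$,
$$0\le\phi\le1,\qquad1-\phi(t)\le C(t-a)^2/s^2,\qquad\phi(t)\le\eta\ \text{ if }|t-a|\ge s.$$

*Proof.* Write $t=-s+(1+2s)\sin^2(\theta/2)$ with $\theta\in[0,\pi]$, and let $\theta=\alpha$ correspond to $t=a$. Put $\omega=\sin\alpha$ and $d_\pm=|\sin\frac{\theta\pm\alpha}2|$. Then
$$\tfrac23\sqrt s\le\omega\le2\sqrt{a+s},\qquad|t-a|=(1+2s)d_-d_+,\qquad|d_+-\omega|\le d_-\le d_+.$$
Hence $d_+\ge\omega/2$ and $d_-\le2|t-a|/\omega$. If $|t-a|\ge s$, then $s\le3d_-(d_-+\omega)$, which forces $d_-\ge s/(6\omega)$.

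Take $l=\lceil9\omega/s\rceil$ and set
$$F(\theta)=\Big(\frac{\sin((l+\frac12)\theta)}{(2l+1)\sin(\theta/2)}\Big)^2,\qquad b=\big(1-F(\theta-\alpha)\big)\big(1-F(\theta+\alpha)\big).$$
The trigonometric polynomial $b$ is even in $\theta$, so it is a polynomial in $t$ of degree at most $4l$. It takes values in $[0,1]$. From $1-F(\theta)\le Cl^2\sin^2(\theta/2)$ we get $b\le C(t-a)^2/s^2$. If $|t-a|\ge s$, then $F(\theta\pm\alpha)\le\frac19$, so $b\ge\frac34$.

Now put $\phi=\sum_{i<j/2}\binom jib^i(1-b)^{j-i}$ with $j=\lceil8\log(2/\eta)\rceil$. Markov's inequality for the binomial distribution gives $1-\phi\le2b$. Hoeffding's inequality gives $\phi\le e^{-j/8}$ when $b\ge\frac34$. ∎

**Proposition 9 (gluing).** Let $z\in S$ and $q=|x-z|^2$. Let $w_1,\dots,w_p$ be boundedly many unit variables, and let $0<s\le s_i\le1$. Put
$$a_i=w_i(z),\qquad t_i=\frac{w_i-a_i}{s_i},\qquad\ell=\max_i\frac{\sqrt{a_i+s_i}}{s_i}.$$
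Let $0<\varepsilon\le1$, and let $h,m,r_1,\dots,r_p$ have bounded degree and norm at most $1/\varepsilon$. Suppose that $h+\varepsilon\in Q_k$ and
$$h\succeq m+\sum_it_ir_i,\qquad m\succeq\pm p\,r_i\quad(1\le i\le p).\tag{3}$$
Then
$$h+C\varepsilon s^{-2}q\in Q_{k+C\ell\log(2/(\varepsilon s))}.$$

*Proof.* Put $m_i^\pm=\frac12(m/p\pm r_i)\succeq0$. By (3),
$$h=m_0+\sum_{i,\pm}(1\pm t_i)m_i^\pm,\qquad m_0\succeq0,\quad\|m_0\|\le C/(\varepsilon s).$$

Let $\eta=\varepsilon^2$, and take $\phi_i$ from Lemma 8 with parameters $a_i,s_i,\eta s_i^2$. Each of the polynomials
$$1,\qquad\phi_i,\qquad1-\phi_i,\qquad\phi_i(t)\big(1\pm(t-a_i)/s_i\big)\tag{4}$$
satisfies the hypotheses of Lemma 7 with parameters $a_i,s_i,\eta$. Indeed, the last one lies in $[0,2]$ when $|t-a_i|\le s_i$. On the rest of $[-s_i,1+s_i]$ it is at least $-\eta s_i|t-a_i|\ge-\eta(t-a_i)^2$. On the rest of $[0,1]$ its absolute value is at most $\eta s_i^2(1+1/s_i)\le2$. We may use a common $L\le C\ell\log(2/(\varepsilon s))$ in Lemma 7.

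Write $\phi_i$ also for $\phi_i(w_i)$, and put $\Phi=\prod_i\phi_i$. Then
$$h+\varepsilon(1-\Phi)=\Phi m_0+\sum_{i,\pm}\Phi\,(1\pm t_i)m_i^\pm+\sum_i\phi_1\cdots\phi_{i-1}(1-\phi_i)(h+\varepsilon).$$
Each term on the right has the form $\psi\prod_iP_i(w_i)$ with $P_i$ from (4). Here $\psi\in Q_{k+C}$ is a polynomial of bounded degree and norm at most $C/(\varepsilon s)$.

Replacing every $P_i$ by the SOS polynomial $\widetilde P_i$ turns this term into an element of $Q_{k+CL}$. The change is
$$\Delta=\sum_i(w_i-a_i)^2\,\psi\,E_i(w_i)\prod_{j<i}\widetilde P_j(w_j)\prod_{j>i}P_j(w_j).$$
Lemma 6(a) gives $Cq\succeq(w_i-a_i)^2$. With Lemma 6(b), this shows that $C\eta\|\psi\|q-\Delta\in Q_{CL}$. Summing over the terms,
$$h+\varepsilon(1-\Phi)+C\varepsilon s^{-1}q\in Q_{k+CL}.\tag{5}$$

Finally, $1-\phi_i(t)=(t-a_i)^2\chi_i(t)$ for a polynomial $\chi_i$ with $|\chi_i|\le Cs^{-2}$ on $[0,1]$. The same argument, applied to the telescoping sum for $1-\Phi$, gives $Cs^{-2}q-(1-\Phi)\in Q_{CL}$. Add $\varepsilon$ times this to (5). ∎

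## 4. Upper bounds

If $Z=\emptyset$, then $f\ge\beta$ on $S$, and (F1) and Lemma 5 suffice. In §§4.1 and 4.2 we assume $Z=\{z\}$ and write $\xi=x-z$, $q=|\xi|^2$.

### 4.1. One zero, arbitrary constraints

Put $h=f-\frac\beta4q$, which is nonnegative on $S$. By (R1), $|\lambda|\le C/\beta$. Thus $h-\sum_J\lambda_jg_j$ has norm at most $C/\beta$ and vanishes to order 2 at $z$. Let $\xi^\top H\xi$ be its quadratic part, with $H$ symmetric. By (R3), $H\ge\frac\beta4I$ on $\ker A^\top$.

Let $\Pi$ be the orthogonal projection onto $\ker A^\top$. Then $I-\Pi=BA^\top$, where $B=A(A^\top A)^{-1}$ has operator norm at most $1/\beta$. Put
$$G=\Pi H\Pi+I-\Pi\ge\tfrac\beta4I.$$
Since $\Pi(H-G)\Pi=0$,
$$\xi^\top(H-G)\xi=(\xi+\Pi\xi)^\top(H-G)BA^\top\xi=\sum_{i=1}^n\sum_{j\in J}b_{ij}\,\xi_i\,\big(\nabla g_j(z)\cdot\xi\big),$$
with $|b_{ij}|\le C\beta^{-2}$. Replacing $\nabla g_j(z)\cdot\xi$ by $g_j$ changes this sum only in terms of order at least 3. Hence
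$$h=m+\sum_i\xi_ir_i',\qquad m=\sum_J\lambda_jg_j+\xi^\top G\xi,\qquad r_i'=\sum_Jb_{ij}g_j+R_i,$$
where $R_i$ has bounded degree, vanishes to order 2 at $z$, and satisfies $\|R_i\|\le C\beta^{-2}$.

By (R2), $m\succeq\frac\beta4(q+\sum_Jg_j)$. Lemma 6(a) now gives $C\beta^{-3}m\succeq\pm r_i'$. So (3) holds with
$$w_i=\tfrac12+c_0\xi_i,\qquad s_i=s=c\beta^3,\qquad r_i=sr_i'/c_0.$$

Apply Proposition 9 with $\varepsilon$ a small constant multiple of $\beta s^2$. Since $f=h+\frac\beta4q$, we obtain
$$\operatorname{sosdeg}f\le\mathcal D(c\beta^7)+C\beta^{-3}\log(1/\beta).$$
With (F1), this is the bound of Theorem 1 for one zero. Condition (R4) was not used.

### 4.2. One zero, LICQ and strict complementarity

Here the local certificate is built on a box adapted to the nearby faces of $S$.

**Coordinates.** By LICQ and compactness, there is $\delta\in(0,1]$ with the following property. At every point of $S$, the gradients of the equalities and of the inequalities with value at most $\delta$ are independent, with least singular value at least $\delta$.

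Define polynomial coordinates $\zeta=(e,y,v)$ near $z$:

- $e$ lists the equalities;
- $y$ lists the active inequalities;
- $v$ lists the polynomials $g_i-g_i(z)$ with $0<g_i(z)\le\delta$ (*type I*), and the forms $o\cdot\xi$ (*type II*), where $o$ runs over an orthonormal basis of the orthogonal complement of all the preceding gradients at $z$.

The map $\zeta$ has a local inverse $\Psi$ on a ball of radius $c$, with bounded derivatives up to order 4. For a small constant $c_1\le1$, give $v_k$ the width
$$\varrho_k=c_1\min\{g_i(z),\sqrt\beta\}\ \text{ (type I)},\qquad\varrho_k=c_1\sqrt\beta\ \text{ (type II)}.$$
Then $\Psi$ maps the box
$$\mathcal B=\{e=0,\ 0\le y_j\le c_1\beta,\ |v_k|\le\varrho_k\}$$
into $S$.

**Taylor expansion.** Put $h_0=f-\frac\beta4q$ and $h=f-\frac\beta8q$. Both are nonnegative on $S$. Let $\mathcal T$ be the cubic Taylor polynomial of $h_0\circ\Psi$ at $0$. Its coefficients are bounded, and
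$$\mathcal T(0,y,v)=m_1+K(v)+\sum_jy_jb_j(v)+\sum_jy_jU_j,\qquad m_1=\sum_j\lambda_jy_j+G(v).$$
Here $b_j$, $G$ and $K$ are forms of degrees 1, 2 and 3. Each $U_j$ is a linear form in $y$ plus a quadratic form in $(y,v)$.

Strict complementarity gives $\lambda_j\ge\beta$ for every $j$. On $\{e=0,\ y=0\}$ we have $h_0=h_0-\sum_J\lambda_jg_j$, so (R3) gives $G(v)\ge c\beta|v|^2$.

On $\mathcal B$, both $\sum y_jU_j$ and the Taylor remainder have absolute value at most $C\beta(\sum y_j+|v|^2)\le Cm_1$. Using $h_0\circ\Psi\ge0$ at $(0,y,v)$ and at $(0,y,-v)$, we get
$$\Big|K(v)+\sum_jy_jb_j(v)\Big|\le Cm_1\quad\text{on }\mathcal B.\tag{6}$$

**The local certificate.** Put $m=m_1+\frac\beta8q$. Call a polynomial $r$ of bounded degree and norm *dominated* if $Cm\succeq\pm r$. Call a polynomial *small* if it equals $\sum_i\hat t_ir_i$, where the $r_i$ are dominated and $\hat t_i$ runs over
$$v_k/\varrho_k,\qquad y_j/\beta,\qquad q/\beta.$$
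We claim that
$$h\succeq\tfrac12m+(\text{a small polynomial}).\tag{7}$$
We treat the five parts of $h-m=h_0-m_1$ in turn.

(i) The polynomial $h_0-\mathcal T(\zeta)$ has bounded degree and norm and vanishes to order 4 at $z$. By Lemma 6(a), it is $\succeq-Cq^2$. The polynomial $q^2=(q/\beta)(\beta q)$ is small.

(ii) The polynomial $\mathcal T(e,y,v)-\mathcal T(0,y,v)$ is a sum of multiples $\psi e_i$. These are $\succeq0$, because $4\psi e_i=(\psi+1)^2e_i+(\psi-1)^2(-e_i)$.

(iii) The term $y_jU_j=(y_j/\beta)(\beta U_j)$ is small, by (R2) and Lemma 6(a).

(iv) Apply an orthogonal transformation to $(v_k/\varrho_k)_k$ to obtain coordinates $\tau$ in which $G=\sum\mu_k\tau_k^2$, with $\mu_1\ge\mu_2\ge\dots>0$. By (6), $|K|\le CG$ for $|\tau|\le1$.

Fix $j$. On the box $|\tau_k|\le n^{-1/2}\min\{1,\sqrt{\mu_j/\mu_k}\}$ we have $|K|\le C\mu_j$. Rescale this box to the unit cube and use equivalence of norms. For $i\le j\le k$, the coefficient of $\tau_i\tau_j\tau_k$ in $K$ is then at most $C\sqrt{\mu_i\mu_j}$ in absolute value. Thus $K=\sum_k\tau_kK_k$ with quadratic forms satisfying $|K_k|\le CG$. Each $K_k$ is dominated, so $K$ is small.

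(v) Write $b_j=\sum_kb_{jk}\tau_k$. Evaluate (6) at $y_j=c_1\beta$ and $\tau_k=\min\{1,\sqrt{\lambda_j\beta/\mu_k}\}$, with all other coordinates zero. There $m_1\le2\lambda_j\beta$ and $|K|\le Cm_1$. Hence
$$|b_{jk}|\le C\max\Big\{\lambda_j,\ \sqrt{\lambda_j\mu_k/\beta}\Big\}.$$
If the first entry is the maximum, then $\tau_k(b_{jk}y_j)$ is small. Otherwise, completing a square gives
$$b_{jk}y_j\tau_k\succeq-\frac{\mu_k\tau_k^2}{2n}-\frac{y_j}\beta\cdot\frac{n\beta b_{jk}^2}{2\mu_k}\,y_j.$$
The last term is small because $\beta b_{jk}^2/\mu_k\le C\lambda_j$. Summed over $j$ and $k$, the first terms cost at most $G/2$.

This proves (7).

**Gluing.** Each $\hat t_i$ is a multiple of $w_i-w_i(z)$ for one of the unit variables (2). So (7) gives (3), with $m/2$ in place of $m$, for the widths $s_i=c\varrho_k$ (for $v_k$) and $s_i=c\beta$ (for $y_j$ and $q$).

By (R4), all widths are at least $c\beta$. For type I,
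$$\frac{\sqrt{a_i+s_i}}{s_i}\le\frac{C\sqrt{g_i(z)}}{\min\{g_i(z),\sqrt\beta\}}\le C\beta^{-1/2}.$$
The same bound holds for type II. It also holds for $y_j$ and $q$, where $a_i=0$. Proposition 9 with $\varepsilon=c\beta^3$ yields
$$\operatorname{sosdeg}f\le\mathcal D(c\beta^3)+C\beta^{-1/2}\log(1/\beta).$$
With Lemma 5, this is the bound of Theorem 2 for one zero.

### 4.3. Several zeros

Let $\Lambda$ denote quantities of the form $C\rho^{-C}$. Put $h=f-c_2\beta u_Z$, with $c_2$ a small constant. For $z\in Z$ and $0<\theta\le c\beta$, put
$$h_z=h+\theta|x-z|^2.$$
The only zero of $h_z$ in $S$ is $z$, and $h_z/3$ is $(\theta/3)$-regular with the same set $J$. So $h_z\in Q_{k_1}$, where $k_1$ is the relevant one-zero bound at margin $\theta/3$.

Choose a unit vector $o$ with $|o\cdot(z-z')|\ge c\rho$ for all distinct $z,z'\in Z$. A random direction works with positive probability. Define
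$$e_z=\prod_{z'\ne z}\frac{o\cdot(x-z')}{o\cdot(z-z')},\qquad w=\sum_ze_z^2,\qquad V=\sum_ze_z^2|x-z|^2.$$
Then $\sum_ze_z=1$, and $w=1$ on $Z$. Both $w-1/N$ and $\Lambda u_Z-V$ are SOS. Lemma 6(a) gives $W\succeq w$ for $W=C(1+\|w\|)$, where $2\le W\le\Lambda$. It also gives
$$\Lambda V\succeq N\sum_ze_z^2(1-w)^2\succeq(1-w)^2.$$
Moreover, $wh+\theta V=\sum_ze_z^2h_z\in Q_{k_1+C}$. It remains to remove the factor $w$.

For an odd integer $j\ge W$, define polynomials $E$ and $\sigma$ by
$$E(t)=(1-t)^2(1-t/W)^j,\qquad t\,\sigma(t)=1-E(t).$$
We have $E\le1$ on $[0,2]$, $E\le t^2e^{-t}\le1$ on $[2,W]$, and $E\le0$ beyond $W$. So $\sigma\ge0$ on $[0,\infty)$, and $\sigma=\sigma_0+t\sigma_1$ with $\sigma_0,\sigma_1$ SOS. Since $w$ is SOS, so is $\sigma(w)$. Now
$$h=\sigma(w)(wh+\theta V)-\theta\sigma(w)V+(1-w)^2(1-w/W)^jh.$$

On $[1/N,W]$ we have $0\le\sigma\le N$ and $0\le(1-t/W)^j\le e^{-j/(NW)}$. Apply Lemma 6(b) to the unit variable $(w-1/N)/(W-1/N)$. It gives
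$$h+\Lambda\big(\theta+e^{-j/(NW)}\big)u_Z\in Q_{k_1+Cj}.$$
With a larger $\Lambda$, choose $\theta=\beta/\Lambda$ and $j\le\Lambda\log(1/\beta)$ so that the coefficient of $u_Z$ is at most $c_2\beta$. Then $f\in Q_{k_1+Cj}$. This proves the upper bounds in Theorems 1 and 2. ∎

## 5. Lower bounds

### 5.1. Sharpness of Theorem 1

In the variables $X=(x_1,x_2,x_3,u,v,b)$, take
$$g=\big(x_1,\ x_2,\ x_1x_2x_3+x_3^9,\ v,\ bx_3-uv,\ bv,\ 4-|X|^2\big),$$
$$z=(0,0,0,0,0,\beta),\qquad f=x_3+\beta^2v+\beta|X-z|^2.$$
On $S$ we have $x_3,v\ge0$, so $f\ge\beta|X-z|^2$.

Let $J$ consist of $bx_3-uv$ and $bv$. Their gradients at $z$ are orthogonal and have length $\beta$. The multipliers are $1/\beta$ and $\beta$. Both constraints vanish identically on $\{x_3=v=0\}$, so the Hessian in (R3) is $2\beta I$. Hence $f/2$ is $(\beta/2)$-regular for small $\beta$.

Suppose $f\in Q_k$. Fix a large constant $M\ge6$, let $\beta$ be small, and substitute
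$$X=\big(y_3^2y_1,\ y_3^2y_2,\ y_3,\ -M\beta^3,\ M^2\beta^5,\ \beta\big).$$
Let $Q^0$ be the module in (F3), and put $Y=1+y_3^2(y_1^2+y_2^2)$. By Putinar's theorem [Pu], $3-Y$ and $3-y_3^2Y$ lie in $Q^0_C$.

After substitution, the fifth generator becomes $\beta(y_3+M^3\beta^7)$. All the others lie in $Q^0_C$. The polynomial $f$ becomes
$$y_3+\beta y_3^2Y+2M^2\beta^7+M^4\beta^{11}.$$
Therefore, with $\varepsilon=3M^2\beta^7$,
$$y_3+\tfrac14y_3^2+\varepsilon\in Q^0_{3k+k_0(M^3\beta^7)+C}.$$

The quartic
$$t+2\varepsilon-\big(1-\tfrac t4\big)^2\big(t+\tfrac{t^2}4+\varepsilon\big)=t^2\big(\tfrac14+\tfrac t{16}-\tfrac{t^2}{64}\big)+\varepsilon\big(2-(1-\tfrac t4)^2\big)$$
is nonnegative on $[-1,1]$, so at $t=y_3$ it lies in $Q^0_C$. Hence
$$k_0(6M^2\beta^7)\le3k+k_0(M^3\beta^7)+C.$$
By (F3), we can fix $M$ so that $k_0(M^3\beta^7)\le\frac12k_0(6M^2\beta^7)$ for all small $\beta$. Then $k\ge c\beta^{-7/2}\log^2(1/\beta)$. ∎

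### 5.2. Corners, and sharpness of Theorem 2

As in Stengle [St] and Baldi–Slot [BS], we bound the multipliers on $S$ and extrapolate.

**Lemma 10.** Suppose that $g_1(z)=g_2(z)=0$, that $\nabla g_1(z),\nabla g_2(z)$ are independent, and that $g_j(z)>0$ for $j>2$. There is $c>0$ such that, for all $\varepsilon>0$,
$$g_1g_2+\tfrac14(g_1^2+g_2^2)+\varepsilon\in Q_k\quad\Longrightarrow\quad k\ge c\varepsilon^{-1/4}.$$

*Proof.* We first prove a univariate estimate. Let $k\ge4$, $\deg P\le k$, and $|P(t)|\le t^2+k^{-4}$ on $[0,1]$. Then
$$|P(t)|\le Ck^{-4}\quad\text{for complex }|t|\le k^{-2}.\tag{8}$$
Indeed, put $t(\omega)=-(\omega-1)^2/(4\omega)$. The polynomial $\omega^kP(t(\omega))$ is bounded by $C|1+k^{-1}-\omega|^4$ on the unit circle. By the maximum principle, the same bound holds in the disc. Every $|t|\le k^{-2}$ equals $t(\omega)$ for some $|\omega|\le1$, and then $|\omega-1|\le2/k$. This gives (8).

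Restrict to a suitable affine plane through $z$. We may then assume $n=2$, $z=0$, and $g_i=x_i+O(|x|^2)$ for $i=1,2$. If the lemma fails, there is a sequence of representations
$$g_1g_2+\tfrac14(g_1^2+g_2^2)+\varepsilon=\sum_{j\ge0}\sigma_jg_j$$
with $\varepsilon k^4\to0$. Enlarging $k$ slowly, we may also assume $k\to\infty$.

Fix a small $t_0>0$, and consider the points $x=tt_0(1,\vartheta)$ with $0\le t\le1$ and $1\le\vartheta\le2$. There $g_1,g_2\ge ct$, and the other $g_j$ are at least $c$. So, up to a constant factor, (8) applies to $t\sigma_j(x)$ for $j=1,2$, and to $\sigma_j(x)$ for the other $j$.

Put $\hat\sigma_j(X)=k^2\sigma_j(X/k^2)$ for $j=1,2$, and $\hat\sigma_j(X)=k^4\sigma_j(X/k^2)$ otherwise. By Cauchy's estimate, the homogeneous part of $\hat\sigma_j$ of degree $i$ is bounded by $Ct_0^{-i}$ on the segment $\{1\}\times[1,2]$. Its coefficients are therefore at most $C^{i+1}$. So the $\hat\sigma_j$ are uniformly bounded on a fixed complex neighbourhood of $0$.

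By Montel's theorem, a subsequence gives an identity
$$X_1X_2+\tfrac14(X_1^2+X_2^2)=s_0+X_1s_1+X_2s_2,$$
where the $s_i$ are analytic and nonnegative near $0\in\mathbb R^2$.

Now $s_0(0)=0$, so $\nabla s_0(0)=0$. Comparing linear terms gives $s_1(0)=s_2(0)=0$, so their gradients at $0$ vanish too. The quadratic part of $s_0$ thus equals the left side, which is negative at $(1,-1)$. This contradicts $s_0\ge0$. ∎

Now take the square $g=(x,y,1-x,1-y)$ and
$$f=xy+\beta\big((x-\beta)^2+y^2\big),\qquad0<\beta\le\tfrac14.$$
Its only zero is $(\beta,0)$. There only the constraint $y\ge0$ is active, with multiplier $\beta$. So $f/2$ is $(\beta/2)$-regular with strict complementarity. Also
$$f+2\beta^2x+(\tfrac14-\beta)(x^2+y^2)=xy+\tfrac14(x^2+y^2)+\beta^3.$$
Lemma 10 gives $\operatorname{sosdeg}f\ge c\beta^{-3/4}$. This completes Theorem 2. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 3.** Conjecture 1 follows by applying Theorem 1 to $f/\|f\|$.

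For Conjecture 2, the lower bound follows from Lemma 10, since adding $\frac14(g_1^2+g_2^2)$ changes the degree by at most a constant. For the upper bound, apply (F2) to $xy$ on the square and substitute the unit variables $c_0g_1,c_0g_2$.

For Conjecture 3, let $f^{(\varepsilon)}$ be a semialgebraic family of bounded degree. The number of zeros is uniformly bounded. The best values of $\beta$ and $\rho$, and the number $\kappa$, are positive semialgebraic functions of $\varepsilon$. Each is therefore asymptotic to a constant times a power of $\varepsilon$. Since $\kappa\to\infty$, Theorem 1 gives $\operatorname{sosdeg}f^{(\varepsilon)}=O(\kappa^a)$ for some $a$.

For a counterexample among arbitrary families, take the square, $\eta=e^{-1/\varepsilon}$, and
$$f^{(\varepsilon)}=xy\big((1-\varepsilon)(1-x)+\varepsilon(1-y)\big)+\eta\big((1-x)^2+(1-y)^2\big).$$
Its only zero is $(1,1)$, with multipliers $1-\varepsilon$ and $\varepsilon$. So $\kappa=\Theta(1/\varepsilon)$. However,
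$$xy+2\eta-f^{(\varepsilon)}=(1-\varepsilon)x^2y+\varepsilon xy^2+\eta\big(x(2-x)+y(2-y)\big)\in Q_3.$$
Lemma 10 gives $\operatorname{sosdeg}f^{(\varepsilon)}\ge ce^{1/(4\varepsilon)}$. ∎

**Proof of Corollary 4.** Let $\beta$ be small. We show that, with probability $1-O(\beta)$, the polynomial $f_a/C$ is $c\beta$-regular with one zero and strict complementarity. Theorem 2 then gives $\operatorname{sosdeg}f_a\le C\beta^{-3/4}$ with that probability, which is the claim.

*Quadratic growth.* We use the classical sliding-paraboloid argument. Let $R=\max_S|x|$. For $|a'|\le1-2\beta R$, choose a minimizer $z=z(a')$ of $f_0-\beta|x|^2-a'\cdot x$ on $S$, and put $a=a'+2\beta z$. Then $|a|\le1$ and
$$f_a(z)=0,\qquad f_a\ge\beta|x-z|^2\ \text{ on }S.\tag{9}$$
Comparing two minimizers gives $(a_1'-a_2')\cdot(z(a_1')-z(a_2'))\ge0$. So the map $a'\mapsto a$ does not decrease distances, and hence does not decrease outer measure. Thus (9) holds for some $z$ with probability at least $(1-2\beta R)^n$.

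*Multipliers and slack.* Let $I$ be the active set at this $z$, with each equality counted once. By LICQ,
$$a=\nabla f_0(z)-\sum_{j\in I}\lambda_j\nabla g_j(z),\qquad|\lambda_j|\le C.$$
The face $F_I=\{x\in S:g_j(x)=0\text{ for }j\in I\}$ is a compact manifold with corners of dimension $n-|I|$. The formula above is a Lipschitz map from $F_I\times[-C,C]^I$ to $\mathbb R^n$.

Consider the subset where some $|\lambda_j|\le\beta$, or some inequality outside $I$ is at most $\beta$. It has $n$-dimensional measure $O(\beta)$, because by LICQ each such inequality is a local coordinate on $F_I$ wherever it vanishes. Its image also has measure $O(\beta)$. Discard these finitely many images.

For the remaining $a$ satisfying (9), take $J=I$, choosing the sign of each equality so that its multiplier is positive. Then (R2) and (R4) hold, and (R1) follows from LICQ. Finally, (R3) is the second-order necessary condition for $f_a-\beta|x-z|^2$ on $F_I$ at its minimizer $z$. ∎
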